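\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}

\title[A subadditive proof of the Shannon-McMillan-Breiman theorem]{A subadditive proof of the \\ Shannon-McMillan-Breiman theorem \\ along almost geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a non-elementary hyperbolic group act ergodically on a probability space, preserving the measure, and let $\cP$ be a countable partition of finite entropy. Nevo and Pogorzelski proved that when $\cP$ is refined along a typical almost geodesic, the normalized information functions converge to a constant, almost surely and in the mean. We give a short proof of this result and of the theorem on skew extensions behind it.

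The proof rests on one observation: the $n$-th information function is within $O(\log n)$ of an explicit sequence which is exactly subadditive. Kingman's theorem then gives both kinds of convergence at once. The argument needs no martingale, no maximal inequality for conditional information, and no covering or approximation step.
\end{abstract}

\maketitle

{\bf Keywords:} entropy equipartition, subadditive ergodic theorem, skew extensions, almost geodesics, hyperbolic groups.

\section{Introduction}

\subsection{The classical theorem and its proofs}
For a countable partition $\cQ$ of a probability space $(X,\mu)$, write $\cQ(x)$ for the atom containing $x$. The information function of $\cQ$ is $\cJ(\cQ)(x)=-\log\mu(\cQ(x))$, and its integral is the Shannon entropy $H(\cQ)$. Let $T$ be an ergodic probability measure preserving (p.m.p.) transformation, let $H(\cP)<\infty$, and put $I_n=\cJ\big(\bigvee_{j<n}T^{-j}\cP\big)$. The Shannon-McMillan-Breiman theorem says that $I_n/n$ converges to a constant, almost surely and in $L^1$.

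The numbers $\int I_n\,d\mu$ are subadditive, but in general the functions $I_n$ are not. So Kingman's subadditive ergodic theorem does not apply to them, a point noted for instance in \cite[\S 3]{BJPP18}. The established proofs proceed in one of four ways.
\begin{itemize}
\item Breiman \cite{Br57} and Chung \cite{Ch61} combine martingale convergence, a maximal inequality for conditional information, and an ergodic theorem for dominated sequences of functions.
\item Derriennic \cite{De83} extends Kingman's theorem to almost subadditive sequences, and estimates the defect of subadditivity of $I_n$.
\item Ornstein and Weiss \cite{OW83} cover long names by short ones and count the results. See \cite{Ta25} for a recent argument based on parsings.
\item Algoet and Cover \cite{AC88} trap $I_n$ between Markov approximations and conditioning on the infinite past, and close the gap by martingale convergence.
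\end{itemize}
We replace $I_n$ by a nearby sequence to which Kingman's theorem applies as it stands. Cut a name into blocks, multiply the probabilities of the blocks, and take a weighted sum over \emph{all} ways of cutting. This sum is supermultiplicative, because cuttings can be concatenated. It differs from the probability of the name by at most a polynomial factor, because it includes the trivial cutting and has total mass at most one.

\subsection{Equipartition along variable finite sets}\label{sec:setup}
All probability spaces below are standard. Let $\Gamma$ be a countable group with a p.m.p.\ action on $(X,\mu)$, and put $\cP^F=\bigvee_{\gamma\in F}\gamma\cP$ for $F\subset\Gamma$. Let $S$ be a p.m.p.\ transformation of an auxiliary space $(Y,\nu)$, and let $a:Y\to\Gamma$ be measurable. Define
\[
a_0(y)=e,\qquad a_j(y)=a(S^{j-1}y)\cdots a(Sy)\,a(y),\qquad F_n(y)=\{a_j(y)^{-1}\,;\,0\le j\le n\}.
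\]
The \emph{skew extension} $T(y,x)=(Sy,a(y)x)$ preserves $\nu\times\mu$, and $T^j(y,x)=(S^jy,a_j(y)x)$. In the notation of \cite{NP23}, $a_j(y)^{-1}$ is the cocycle value $\alpha(y,S^jy)$. Set
\begin{equation}\label{eq:h}
\fh_\cP=\int_Y H\Big(\cP\,\Big|\,\bigvee_{j=1}^\infty a_j(y)^{-1}\cP\Big)\,d\nu(y).
\end{equation}
We say that \emph{equipartition holds} along the sets $F_n(y)$ if every countable partition $\cP$ of $X$ with $H(\cP)<\infty$ satisfies the following.
\begin{enumerate}
\item[(E1)] $\frac1{n+1}\cJ(\cP^{F_n(y)})(x)\to\fh_\cP$ for $\nu\times\mu$-almost every $(y,x)$, and in $L^1(\nu\times\mu)$.
\item[(E2)] For $\nu$-almost every $y$ the convergence holds in $L^1(\mu)$, and $\frac1{n+1}H(\cP^{F_n(y)})\to\fh_\cP$.
\end{enumerate}
By (E1), $\fh_\cP$ is then the limit of $\frac1{n+1}\int_Y H(\cP^{F_n(y)})\,d\nu(y)$, called the orbital entropy of $\cP$ in \cite{NP23}.

\section{Main results}
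The equipartition theorems of this section are due to Nevo and Pogorzelski \cite[Thms.\ 2.1, 2.5--2.7]{NP23}. All of them follow from Theorem \ref{thm:skew}, whose proof in \S\ref{sec:proof} is the main contribution of this note. Throughout this section the action of $\Gamma$ on $(X,\mu)$ is ergodic.

\subsection{Geodesics in the free group}
Let $\Gamma=\FF_r$ with $r\ge2$. Let $Y=\partial\FF_r$ be the space of infinite reduced words $\xi=\xi_0\xi_1\cdots$, with the uniform Markov measure $\nu$ and the shift $S$, and let $a(\xi)=\xi_0^{-1}$. Then $F_n(\xi)$ is the geodesic segment $[e,\xi_0\cdots\xi_{n-1}]$, and the ray ends at the point $\xi$, whose law is $\nu$.

\begin{Theorem}\label{thm:free}
Equipartition holds along the geodesic segments $F_n(\xi)$ in $\FF_r$.
\end{Theorem}

Let $\Sigma_n$ be the sphere of radius $n$ in $\FF_r$. The next statement is \cite[Cor.\ 2.2]{NP23}, with its extra moment assumption removed.

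\begin{Corollary}\label{cor:spheres}
If $H(\cP)<\infty$, then for $\mu$-almost every $x$,
\[
\lim_{n\to\infty}\frac1{|\Sigma_n|}\sum_{g\in\Sigma_n}\frac{\cJ(\cP^{[e,g]})(x)}{n+1}=\fh_\cP .
\]
\end{Corollary}

\subsection{Almost geodesics in hyperbolic groups}\label{sec:hyp}
Let $\Gamma$ be a non-elementary group acting isometrically, properly and cocompactly on a proper quasi-convex hyperbolic space $(\cH,d)$ with origin $o$. As in \cite{BF}, the action on $\partial\cH$ is assumed faithful. Let $\nu_{PS}$ be a Patterson-Sullivan measure, and let $\partial^2\cH$ be the space of pairs of distinct boundary points. A \emph{$C$-almost geodesic} is a path $c$ with $\big|d(c(t),c(t'))-|t-t'|\big|\le C$ for all $t,t'$.

As in \cite{NP23}, the sets $F_n(y)$ are defined by the measurable geodesic flow of Bader and Furman. We take the following facts from \cite[\S\S 1, 4]{BF}.
\begin{enumerate}
\item[(G1)] $\Gamma$ acts on $\partial^2\cH\times\RR$ by $\gamma(\xi,\eta,s)=(\gamma\xi,\gamma\eta,s+\tau(\gamma,\xi,\eta))$, where $\tau(\gamma,\eta,\xi)=-\tau(\gamma,\xi,\eta)$. It preserves a measure $m\times\mathrm{Leb}$ with $m\sim\nu_{PS}\times\nu_{PS}$.
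\item[(G2)] This action has a fundamental domain $\cD$ of measure one with the following property. For $y=(\xi,\eta,s)\in\cD$, let $a(t,y)\in\Gamma$ be the element taking $(\xi,\eta,s+t)$ back into $\cD$. There is a constant $C$ such that $t\mapsto a(t,y)^{-1}o$ is a $C$-almost geodesic from $\xi$ to $\eta$, for almost every $y$.
\item[(G3)] Every measurable equivariant map from $(\partial^2\cH,m)$ to a separable metric space with an isometric $\Gamma$-action is essentially constant \cite[Thm.\ 1.6]{BF}.
\end{enumerate}
Take $Y=\cD$, with the restricted measure $\nu$ and the geodesic flow $g_ty=a(t,y)(\xi,\eta,s+t)$. Fix $t_0>0$, and put $S=g_{t_0}$ and $a=a(t_0,\cdot)$; negative times are symmetric. Then $a_j(y)=a(jt_0,y)$. By (G2), the sets $F_n(y)$ are the initial segments of an almost geodesic ray from $e$ to $F^+(y)=\eta$.

A special case is $\Gamma=\pi_1(M)$ and $\cH=\widetilde M$, for a closed negatively curved manifold $M$. Here $\partial^2\cH\times\RR$ is the unit tangent bundle of $\widetilde M$ in Hopf coordinates, and $\nu$ is the Bowen-Margulis measure. For $\cD$ we take the vectors based in a Dirichlet domain. We call this the \emph{Riemannian case}.

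\begin{Theorem}\label{thm:hyp}
In this setting the following hold.
\begin{enumerate}[(a)]
\item If $T$ is ergodic, then equipartition holds along the almost geodesic segments $F_n(y)$.
\item $T$ is ergodic for all $t_0$ outside a countable set which does not depend on $X$. In the Riemannian case it is ergodic for every $t_0>0$.
\item The law of $F^+(y)$ is absolutely continuous with respect to $\nu_{PS}$. It is equivalent to $\nu_{PS}$ in the Riemannian case, and in general for a suitable choice of $\cD$ in {\rm (G2)}.
\end{enumerate}
\end{Theorem}

In \cite[Thm.\ 2.7]{NP23} the time $t_0$ is chosen, depending on $X$, so as to make $T$ ergodic. The convergence asserted there is thus part (a). Part (b) shows that one choice serves all ergodic actions.

\subsection{Lattices in groups of real rank one}
Let $\Gamma$ be any lattice in a connected almost simple Lie group $G$ of real rank one with finite center. Let $Y\subset G$ be a fundamental domain for $\Gamma$, with normalized Haar measure. Fix an element $b\ne e$ of a maximal connected split torus, that is, a non-zero time of the geodesic flow. Define $a(y)\in\Gamma$ and $Sy$ by $Sy=a(y)\,y\,b^{-1}\in Y$.

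\begin{Theorem}\label{thm:lattice}
Equipartition holds along the resulting sets $F_n(y)\subset\Gamma$.
\end{Theorem}

\subsection{Two comments on the statements}
\begin{Remark}
In \cite[\S 2]{NP23} the limit is also identified with the integrand of \eqref{eq:h}. The integral, which does appear in \cite[Prop.\ 4.3]{NP23}, cannot be dropped. Let $\FF_2=\langle b_1,b_2\rangle$ act on the uniform Bernoulli shift $\{0,1\}^{\FF_2}$, let $\cQ$ be the partition by one coordinate, and let $\cP=\cQ\vee b_1\cQ$. The translates of $\cQ$ are independent. So the integrand is $\log2$ when $\xi_0=b_1^{\pm1}$ and $2\log 2$ otherwise, while $\fh_\cP=\frac32\log2$.
\end{Remark}

\begin{Remark}
The choice of domain in Theorem \ref{thm:hyp}(c) matters. For $\FF_2$, start from the domain formed by the geodesics through $e$, and translate by $b_2$ the part where $\eta$ begins with $b_1$. The new domain satisfies (G2), but $F^+(y)$ never begins with $b_1$.
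\end{Remark}

The comparison of $\fh_\cP$ with Rokhlin entropy in \cite[\S 2.6]{NP23} does not depend on how convergence is proved, and we do not revisit it.

\section{Equipartition for skew extensions}
We return to the general setting of \S\ref{sec:setup}. The transformation $S$ need not be invertible or free.

\begin{Theorem}\label{thm:skew}
If $H(\cP)<\infty$, then $\frac1{n+1}\cJ(\cP^{F_n(y)})(x)$ converges, almost everywhere and in $L^1(\nu\times\mu)$, to a $T$-invariant function with integral $\fh_\cP$. If $T$ is ergodic, then equipartition holds along the sets $F_n(y)$.
\end{Theorem}

This contains \cite[Thm.\ 5.1]{NP23}, which has antecedents in the work of Kifer \cite{Kif86}, Morita \cite{Mo86} and Bogensch\"utz \cite{Bo92}. The proof in \cite{NP23} follows Breiman and Chung, as does the recent proof of a conditional version in \cite[Prop.\ 3.9]{BL26}. We need only the following classical result, which \cite{NP23} also uses, for the convergence of entropies. Short proofs are given in \cite{St89,AB}.

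\medskip\noindent
{\bf Kingman's theorem} \cite{Kin68}. {\it Let $T$ be a p.m.p.\ transformation, and let $K_n\ge0$ be measurable functions with $K_1\in L^1$ and $K_{n+k}\le K_n+K_k\circ T^n$ for all $n,k\ge1$. Then $K_n/n$ converges almost everywhere and in $L^1$ to a $T$-invariant function.}

\subsection{Proof of the convergence theorem}\label{sec:proof}
The \emph{$n$-name} of $(y,x)$ is the word $P_0\cdots P_{n-1}$ of atoms of $\cP$ with $a_j(y)x\in P_j$. The $\ell$-name of $T^k(y,x)$ is the subword $P_k\cdots P_{k+\ell-1}$. For each $y$ and $n$, the formula
\[
\mu_y(P_0\cdots P_{n-1})=\mu\Big(\bigcap_{j<n}a_j(y)^{-1}P_j\Big)
\]
defines a probability distribution on the words of length $n$. Let $p_n(y,x)$ be the $\mu_y$-probability of the $n$-name of $(y,x)$. It is positive almost everywhere, and
\[
I_n(y,x):=-\log p_n(y,x)=\cJ(\cP^{F_{n-1}(y)})(x).
\]

\begin{Lemma}\label{lem:main}
There are measurable functions $K_n\ge0$ and $W\ge 0$ on $Y\times X$, with $K_1=I_1+\log2$ and $\int W\,d(\nu\times\mu)\le1$, such that almost everywhere
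\[
K_{n+k}\le K_n+K_k\circ T^n\qquad\text{and}\qquad |I_n-K_n|\le\log\big(n(n+1)\big)+W .
\]
\end{Lemma}

\begin{proof}
Put $w_\ell=1/(\ell(\ell+1))$, so that $\sum_{\ell\ge1}w_\ell=1$. A \emph{cutting} of $n$ is a sequence $c=(\ell_1,\dots,\ell_r)$ of positive integers with sum $n$. Writing $k_i=\ell_1+\dots+\ell_{i-1}$, define
\[
w_c=\prod_{i=1}^r w_{\ell_i},\qquad p_c=\prod_{i=1}^r p_{\ell_i}\circ T^{k_i},\qquad
q_n=\sum_{c\text{ a cutting of }n}w_c\,p_c,\qquad K_n=-\log q_n .
\]
The sum $\sum_c w_c$ is the probability that a random walk from $0$ with step distribution $(w_\ell)$ visits $n$, so it is at most $1$. Hence $K_n\ge0$. Also $q_1=p_1/2$. Concatenation maps pairs of cuttings of $n$ and $k$ injectively to cuttings of $n+k$. Therefore $q_{n+k}\ge q_n\cdot (q_k\circ T^n)$, which is the first inequality.

Now fix $y$ and a cutting $c$ of $n$, and write a word $u$ of length $n$ as $u_1\cdots u_r$ with $u_i$ of length $\ell_i$. The points $x$ with $n$-name $u$ form a set of measure $\mu_y(u)$, on which $p_n=\mu_y(u)$ and $p_c=\prod_i\mu_{S^{k_i}y}(u_i)$. Thus
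\[
\int_X\frac{p_c}{p_n}\,d\mu=\sum_{u\,:\,\mu_y(u)>0}\ \prod_{i=1}^r\mu_{S^{k_i}y}(u_i)\le\prod_{i=1}^r\sum_{u_i}\mu_{S^{k_i}y}(u_i)=1 .
\]
It follows that $\int_X q_n/p_n\,d\mu\le1$, so $W=\sum_n w_n\,q_n/p_n$ has integral at most $1$. Finally,
\[
w_n\le\frac{q_n}{p_n}\le\frac{W}{w_n},
\]
on the left by keeping only the cutting $c=(n)$, and on the right by the definition of $W$. Take logarithms and use $\log W\le W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
Since $\int K_1=H(\cP)+\log2<\infty$, Kingman's theorem applies to $K_n$. By Lemma \ref{lem:main}, $(I_n-K_n)/n\to0$ almost everywhere and in $L^1$. So $I_n/n$ converges in both senses to a $T$-invariant function, which is constant if $T$ is ergodic.

The rest is routine. Put $H_n(y)=\int_X I_n(y,x)\,d\mu(x)=H(\cP^{F_{n-1}(y)})$. Since $a_j(y)^{-1}=a(y)^{-1}a_{j-1}(Sy)^{-1}$, the chain rule for entropy gives
\[
H_{n+1}(y)-H_n(Sy)=H\Big(\cP\,\Big|\,\bigvee_{j=1}^n a_j(y)^{-1}\cP\Big).
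\]
The right side is at most $H(\cP)$ and decreases to the integrand of \eqref{eq:h}. Hence $\int H_{n+1}\,d\nu-\int H_n\,d\nu\to\fh_\cP$, and so $\frac1n\int H_n\,d\nu\to\fh_\cP$. This identifies the integral of the limit, and proves (E1) for ergodic $T$.

For (E2), note that $H_{n+k}\le H_n+H_k\circ S^n$. So $H_n/n$ converges almost everywhere by Kingman's theorem, and by (E1) the limit is $\fh_\cP$. For almost every $y$, then, the non-negative functions $I_n(y,\cdot)/n$ tend to $\fh_\cP$ almost everywhere, and so do their integrals. By Scheff\'e's lemma they converge in $L^1(\mu)$.
\end{proof}

\begin{Remark}[Sources of the argument]
The ingredients of Lemma \ref{lem:main} come from source coding. Bounding a likelihood ratio through its expectation is the device of Barron \cite{Ba85} and of Algoet and Cover \cite{AC88}. Weighted sums over all segmentations of a word were used by Willems \cite{Wi96} for universal coding. The sequence $K_n$ is an elementary substitute for prefix Kolmogorov complexity, which is subadditive up to a constant; see \cite{Zim21} for the link between complexity and entropy in skew extensions.

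The closest earlier proof is Derriennic's \cite{De83}, which adapts the ergodic theorem to $I_n$ where we adapt $I_n$ to the ergodic theorem. Grondin \cite{Gr26} compares $p_n$ with products of block probabilities, but by means of Breiman's martingale decomposition. We have not found Lemma \ref{lem:main}, or this deduction from Kingman's theorem, in the literature.
\end{Remark}

\subsection{Integrated form}
Let $A_n=\frac1n\sum_{j<n}I_1\circ T^j$. Subadditivity gives $K_n/n\le A_n+\log2$, so Lemma \ref{lem:main} yields
\begin{equation}\label{eq:dom}
0\le I_n/n\le A_n+2+W .
\end{equation}
The following corollary and (E2) together recover \cite[Cor.\ 5.4]{NP23}.

\begin{Corollary}
Suppose that $T$ is ergodic and that $\cJ(\cP)\in L^{1+\varepsilon}(\mu)$ for some $\varepsilon>0$. Then $\frac1n\int_Y I_n(y,x)\,d\nu(y)\to\fh_\cP$ for $\mu$-almost every $x$ and in $L^1(\mu)$.
\end{Corollary}

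\begin{proof}
Wiener's dominated ergodic theorem gives $\sup_nA_n\in L^{1+\varepsilon}(\nu\times\mu)$. By \eqref{eq:dom}, for almost every $x$ we may apply dominated convergence in $y$. Convergence in $L^1(\mu)$ follows from (E1).
\end{proof}

\section{Proofs of the main results}
By Theorem \ref{thm:skew}, equipartition holds in each example once $T$ is known to be ergodic. Mixing of $S$ alone does not ensure this, as the constant map $a=e$ shows, so we give the verifications.

\subsection{The free group}
\begin{proof}[Proof of Theorem \ref{thm:free}]
The ergodicity of $T$ is a case of a theorem of Bufetov \cite{Bu00}, and can be seen directly. The adjoint of $f\mapsto f\circ T$ on $L^2(\nu\times\mu)$ is the contraction
\[
Lf(\xi,x)=\frac1{2r-1}\sum_{b\ne\xi_0^{-1}}f(b\xi,bx),
\]
where $b$ runs over the generators and their inverses. If $f'$ depends only on $(\xi_0,\dots,\xi_k,x)$, then $L^kf'$ depends only on $(\xi_0,x)$. A $T$-invariant $f\in L^2$ satisfies $Lf=f$, so $\|f-L^kf'\|\le\|f-f'\|$. Such functions $f'$ are dense, so $f=f(\xi_0,x)$.

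Invariance now reads $f(b',x)=f(b,bx)$ whenever $b'\ne b^{-1}$. As there are more than two letters, any two of them differ from a common $b^{-1}$. So $f$ depends on $x$ alone. It is then $\FF_r$-invariant, hence constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spheres}]
The element $\xi_0\cdots\xi_{j-1}$ is uniformly distributed on $\Sigma_j$. So the expression in the corollary equals $\frac1{n+1}\int I_{n+1}(\xi,x)\,d\nu(\xi)$, and $\int A_n(\xi,x)\,d\nu(\xi)$ is a Ces\`aro mean of spherical averages of $\cJ(\cP)$ at $x$. For any $L^1$ function in an ergodic action of $\FF_r$, such means converge almost everywhere to the integral \cite[Thm.\ 1]{NS94}. Here the integral is $H(\cP)$, and also $A_n\to H(\cP)$ almost everywhere by Birkhoff's theorem. Thus for almost every $x$, the majorants in \eqref{eq:dom} converge $\nu$-almost everywhere, and their $\nu$-integrals converge to the integral of the limit. The generalized dominated convergence theorem finishes the proof.
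\end{proof}

\subsection{Hyperbolic groups}
\begin{proof}[Proof of Theorem \ref{thm:hyp}]
(a) This is a special case of Theorem \ref{thm:skew}.

(b) The flow $g_t$ is ergodic by (G3), and it has only countably many eigenvalues. So $g_{t_0/2}$ is ergodic for all but countably many $t_0$. In the Riemannian case the flow is mixing \cite{Ma04}, and there are no exceptions. We show that $T$ is ergodic whenever $g_{t_0/2}$ is.

Identify functions on $\cD\times X$ with $\Gamma$-invariant functions on $\partial^2\cH\times\RR\times X$. Then $T$ is translation of $s$ by $t_0$. Translations act on the $T$-invariant functions in $L^2$ through the circle $\RR/t_0\ZZ$. So this space is spanned by non-zero functions of the form
\[
f(\xi,\eta,s,\cdot)=e^{i\lambda s}u(\xi,\eta),\qquad \lambda\in\tfrac{2\pi}{t_0}\ZZ,\quad u:\partial^2\cH\to L^2(X),
\]
and $\Gamma$-invariance of $f$ means that $\gamma\cdot u(\xi,\eta)=e^{i\lambda\tau(\gamma,\xi,\eta)}u(\gamma\xi,\gamma\eta)$.

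If $\lambda=0$, then $u$ is equivariant. By (G3) it equals a fixed $\Gamma$-invariant vector, so $f$ is constant. If $\lambda\ne0$, apply (G3) to $L^2(X)$ modulo scalars of modulus one. This gives $u(\xi,\eta)=\varphi(\xi,\eta)\psi$, with $|\varphi|=1$ and a fixed $\psi\ne0$. By (G1) the flip $(\xi,\eta,s)\mapsto(\eta,\xi,-s)$ commutes with $\Gamma$ and preserves the measure class. Hence
\[
\big\langle f(\xi,\eta,s,\cdot),f(\eta,\xi,-s,\cdot)\big\rangle_{L^2(X)}=e^{2i\lambda s}\varphi(\xi,\eta)\overline{\varphi(\eta,\xi)}\,\|\psi\|^2
\]
is $\Gamma$-invariant. It defines a non-constant $g_{t_0/2}$-invariant function on $\cD$, which is a contradiction.

(c) Let $B$ be the set of pairs $(\xi,\eta)$ whose line $\{(\xi,\eta)\}\times\RR$ meets $\cD$ in positive length. By Fubini's theorem the law of $\eta$ is absolutely continuous. It is equivalent to $\nu_{PS}$ if $B$ is \emph{full}, meaning that $\nu_{PS}\{\xi\,;\,(\xi,\eta)\in B\}>0$ for almost every $\eta$. In the Riemannian case $B$ is full, since every $\eta$ is the endpoint of a vector interior to $\cD$ and $\nu_{PS}$ has full support.

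In general, let $B_R$ be the set of pairs whose Gromov product at $o$ is at most $R$. As $\nu_{PS}$ has no atoms and $\partial\cH$ is compact, $B_R$ is full for large $R$. A $C$-almost geodesic with endpoints in $B_R$ spends an interval of time within some distance $R'=R'(R,C)$ of $o$. By (G2) and equivariance, almost every line over $B_R$ therefore meets $\gamma\cD$ in positive length for some $\gamma$ in the finite set $E=\{\gamma\,;\,d(o,\gamma o)\le R'\}$. That is, $B_R\subset EB$ up to a null set.

Divide the intersection of $\cD$ with each line into $|E|$ consecutive parts of equal length. This splits $\cD$ into measurable pieces $\cD_\gamma$, $\gamma\in E$. The fundamental domain $\bigcup_{\gamma\in E}\gamma\cD_\gamma$ satisfies (G2) with a larger constant, because $E$ is finite. For this domain $B$ is replaced by $EB$, which is full.
\end{proof}

\subsection{Lattice subgroups}
\begin{proof}[Proof of Theorem \ref{thm:lattice}]
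The map $T$ is the action of $b$ on the induced $G$-space $\Gamma\backslash(G\times X)$. This $G$-space is ergodic because $X$ is an ergodic $\Gamma$-space. By Moore's theorem \cite[\S 2.2]{Zi84}, every closed non-compact subgroup of $G$ acts ergodically on an ergodic p.m.p.\ $G$-space. This applies to the subgroup generated by $b$.
\end{proof}

\begin{thebibliography}{BJPP18}

\bibitem[AC88]{AC88} P. H. Algoet and T. M. Cover, \emph{A sandwich proof of the Shannon-McMillan-Breiman theorem}, Ann. Probab. 16 (1988), 899--909.

\bibitem[AB]{AB} A. Avila and J. Bochi, \emph{On the subadditive ergodic theorem}, manuscript.

\bibitem[BF]{BF} U. Bader and A. Furman, \emph{Some ergodic properties of metrics on hyperbolic groups}, arXiv:1707.02020, revised version.

\bibitem[Ba85]{Ba85} A. R. Barron, \emph{Logically smooth density estimation}, Ph.D. thesis, Stanford University, 1985.

\bibitem[BJPP18]{BJPP18} T. Benoist, V. Jak\v{s}i\'c, Y. Pautrat and C.-A. Pillet, \emph{On entropy production of repeated quantum measurements I. General theory}, Comm. Math. Phys. 357 (2018), 77--123.

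\bibitem[Bo92]{Bo92} T. Bogensch\"utz, \emph{Entropy, pressure, and a variational principle for random dynamical systems}, Random Comput. Dynam. 1 (1992/93), 99--116.

\bibitem[Br57]{Br57} L. Breiman, \emph{The individual ergodic theorem of information theory}, Ann. Math. Statist. 28 (1957), 809--811; correction, ibid. 31 (1960), 809--810.

\bibitem[BL26]{BL26} A. Brown and H. Lee, \emph{Exact dimensionality of hyperbolic stationary measures}, arXiv:2611.41830.

\bibitem[Bu00]{Bu00} A. I. Bufetov, \emph{Operator ergodic theorems for actions of free semigroups and groups}, Funct. Anal. Appl. 34 (2000), 239--251.

\bibitem[Ch61]{Ch61} K. L. Chung, \emph{A note on the ergodic theorem of information theory}, Ann. Math. Statist. 32 (1961), 612--614.

\bibitem[De83]{De83} Y. Derriennic, \emph{Un th\'eor\`eme ergodique presque sous-additif}, Ann. Probab. 11 (1983), 669--677.

\bibitem[Gr26]{Gr26} R. Grondin, \emph{Stability of the Shannon-McMillan-Breiman theorem under sublinear parsings}, arXiv:2604.13467.

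\bibitem[Kif86]{Kif86} Y. Kifer, \emph{Ergodic theory of random transformations}, Birkh\"auser, 1986.

\bibitem[Kin68]{Kin68} J. F. C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B 30 (1968), 499--510.

\bibitem[Ma04]{Ma04} G. A. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem[Mo86]{Mo86} T. Morita, \emph{Entropy of random dynamical systems}, Proc. Japan Acad. Ser. A 62 (1986), 121--124.

\bibitem[NP23]{NP23} A. Nevo and F. Pogorzelski, \emph{Shannon-McMillan-Breiman theorem along almost geodesics in negatively curved groups}, arXiv:2311.03874.

\bibitem[NS94]{NS94} A. Nevo and E. M. Stein, \emph{A generalization of Birkhoff's pointwise ergodic theorem}, Acta Math. 173 (1994), 135--154.

\bibitem[OW83]{OW83} D. Ornstein and B. Weiss, \emph{The Shannon-McMillan-Breiman theorem for a class of amenable groups}, Israel J. Math. 44 (1983), 53--60.

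\bibitem[St89]{St89} J. M. Steele, \emph{Kingman's subadditive ergodic theorem}, Ann. Inst. H. Poincar\'e Probab. Statist. 25 (1989), 93--98.

\bibitem[Ta25]{Ta25} M. Tal, \emph{Parsings of stationary processes, stopping times and the fundamental pointwise convergence theorems of ergodic theory}, arXiv:2501.02615.

\bibitem[Wi96]{Wi96} F. M. J. Willems, \emph{Coding for a binary independent piecewise-identically-distributed source}, IEEE Trans. Inform. Theory 42 (1996), 2210--2217.

\bibitem[Zi84]{Zi84} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\bibitem[Zim21]{Zim21} E. Zimmermann, \emph{Fiber entropy and algorithmic complexity of random orbits}, arXiv:2108.13019.

\end{thebibliography}

\end{document}
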